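\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\tl}{\vartriangleleft}

\begin{document}

\title[Crossings and the Hilton-Milnor Splitting]{Crossings, the Hilton-Milnor Splitting and the Symmetry of Linking Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Wang constructed the Hilton homomorphisms of framed links in $X'\times\R^2$ by a recursive geometric process. We give a closed formula instead: every Hilton-Milnor coefficient is an explicitly embedded manifold of vertical crossings of the given link. The formula holds in $X\times\R$ for every manifold $X$ and for normal structures of the form $\xi\oplus\varepsilon$. We also desuspend Wang's symmetry relations between linking coefficients, which he had presumed to be impossible, and extend them to all sequences of indices. The new number of suspensions is optimal. In the first dimension where a further desuspension can fail, its failure is decided by vector fields on spheres.

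\vskip 4pt
\noindent{\bf Keywords:} Hilton-Milnor splitting, multiple points, collecting process, linking coefficients.

\vskip 4pt
\noindent{\bf AMS Classification:} primary 55Q20, 57K45; secondary 55Q15, 55Q25, 57R42.
\end{abstract}

\maketitle

\section{introduction}

Let $X$ be any smooth manifold of dimension $m\ge1$ without boundary. For $1\le i\le r$ let $\xi_i$ be a vector bundle of rank $q_i\ge1$ over a closed manifold, let $A_i$ be its Thom space, and put $A=\bigvee A_i$. By a link we mean a union $L=M_1\sqcup\cdots\sqcup M_r\subset X\times\R$ of disjoint closed submanifolds, together with bundle maps from the normal bundle of $M_i$ to $\xi_i\oplus\varepsilon$, where $\varepsilon$ is the trivial line bundle. Framed links are the case of bundles over a point. Stacking in the vertical direction $\R$ makes the bordism classes of links into a group, in general not abelian. The Pontryagin-Thom construction identifies it with the group $[X\times\R,\Sigma A]_c$ of compactly supported homotopy classes.

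Let $\Gamma$ be a system of basic Whitehead products in the inclusions $\iota_i:\Sigma A_i\to\Sigma A$. If the entries of $\gamma\in\Gamma$ are $\iota_{i_1},\dots,\iota_{i_s}$, read from left to right, then $\gamma$ is a map $\Sigma A_\gamma\to\Sigma A$ with $A_\gamma=A_{i_1}\wedge\cdots\wedge A_{i_s}$. By the theorem of Hilton [Hi] and Milnor [Mi] there is a unique factorization
\begin{equation}\label{split}
[L]=\prod_{\gamma\in\Gamma}\gamma_*H_\gamma[L],\qquad H_\gamma[L]\in[X\times\R,\Sigma A_\gamma]_c ,
\end{equation}
the product being taken in the order of $\Gamma$.

Wang [Wa, Theorem 4.6 and Proposition 4.7] constructed the $H_\gamma$ geometrically under two hypotheses: the link is framed, and $X=X'\times\R$. He uses a sequence of reductions, each of which adds correcting links to the result of the previous one. He expected an extension to other bundles. In a recent application by Send\'on Blanco [Se], a complete set of geometric invariants is still available only in the framed case.

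Our main result, Theorem \ref{main}, removes both hypotheses and replaces the recursion by a formula. For framed links it says the following. Make the last framing vector vertical and the projection to $X$ generic. Then $H_\gamma[L]$ is represented by the manifold of all tuples $(x_1,\dots,x_s)\in M_{i_1}\times\cdots\times M_{i_s}$ of distinct points on a vertical line which, when substituted into $\gamma$, satisfy two conditions:
\begin{quote}
(A) in every bracket the last entry is the lowest;

\noindent(B) in every bracket $[S,[S',T]]$ in which $S$ and $S'$ come from the same basic product, the last entry of $S'$ is lower than that of $S$.
\end{quote}
This manifold is embedded in $X\times\R$ by an explicit linear combination of the heights of the $x_l$. No suspension and no correction is needed. For general bundles there are also tuples with repeated points, which lie on zero sets of sections.

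Our second result concerns the linking coefficients $\lambda_i$ of a link $S^{p_0}\sqcup\cdots\sqcup S^{p_r}\subset S^{n+1}$ with $p_i\le n-2$. Improving on Kervaire [Ke] and on Haefliger and Steer [Ha,St], Wang proved relations between certain invariants of the $\lambda_i$ after $n+1-p_i$ suspensions [Wa, Theorem 3.1]. He presumed that in general they cannot be desuspended. We attach a crossing invariant $h_u$ to every word $u$ in the indices, repetitions allowed, and prove
$$E^{n-p_a}h_{ub}(\lambda_a)=\pm E^{n-p_b}h_{au}(\lambda_b).$$
Wang's relations are suspensions of signed sums of these. For words of any length we show that the exponents $n-p_i$ cannot in general be lowered. For distinct indices and in a range of dimensions we also show that all solutions of the relations are realized by links.

The methods have the following sources. Hopf invariants were interpreted by intersections and multiple points by Boardman and Steer [Bo,St] and by Koschorke and Sanderson [K,S], and \S2 is a variant of the latter method. Suspended Hilton-Hopf and James-Hopf invariants are compared in [Bo,St]. The collecting process with labelled letters is due to P.~Hall [Hal], and Melan\c con and Reutenauer [Me,Re] expressed its exponents by counting subwords. Commutator collection underlies Milnor's proof of the splitting, and Pavutnitskiy and Wu [Pa,Wu] use it to obtain James-Hopf maps. For \eqref{split} one needs the order of the collected factors as well as their number, since this order determines the embedding. Our symmetry theorem starts from a relation of Haefliger [Ha]. It is an unstable form of the cyclic symmetry of Milnor's invariants. For stable invariants of this kind see Koschorke [Ko]. For the integer valued ones, which in high dimensions go back to [Ha,St] and to Turaev, see [K,K,M].

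The crossing construction is set up in \S2. The symmetry relations and their sharpness are proved in \S3. The formula for the splitting is proved in \S4, which does not depend on \S3.

\section{the crossing construction}

We first fix conventions. Spaces are compactly generated, $\Sigma A=A\wedge S^1$, and the suspension $E$ of a map is its smash product with $S^1$ on the left. Let $J(A)$ be James' free monoid and let $G(A)\supset J(A)$ be the realization of Milnor's free simplicial group on a triangulation of $A$. Both are models of $\Omega\Sigma A$ ([Ja 1], [Mi]), so
$$[X\times\R,\Sigma A]_c=[X,J(A)]_c=[X,G(A)]_c .$$
In a group we write
\begin{equation}\label{comm}
[a,b]=b^{-1}a^{-1}ba,\qquad\text{so that}\qquad ba=ab\,[a,b].
\end{equation}
Whitehead products are the adjoints of these commutators in $G(A)$. For spheres they differ from the classical ones only by signs. Changing the sign of $\gamma$ reverses one framing vector of $H_\gamma[L]$.

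Let $f$ and $t$ be the projections of a link $L$ to $X$ and to $\R$. We call $L$ \emph{upright} if the normal field given by $\varepsilon$ points vertically upwards and the immersion $f$ is self-transverse. By the compression theorem [Ro,Sa], a normal field on a compact submanifold of codimension at least $2$ in $X\times\R$ can be made vertical by an arbitrarily small isotopy. Hence every link is isotopic to an upright one. The normal bundle of $f|M_i$ is then the pull-back of $\xi_i$.

The \emph{order type} of a tuple in an ordered set records which of $<,=,>$ holds between any two entries.

\begin{Definition}
A rule $R$ consists of a nonempty word $u=i_1\cdots i_s$ in the indices, a set of order types of $s$-tuples, called allowed, and signs $\epsilon_1,\dots,\epsilon_s$. It orders $s$-tuples as follows. If $l$ is the last place where $x$ and $x'$ differ, then $x$ precedes $x'$ when $\epsilon_l=1$ and $x_l<x'_l$, or when $\epsilon_l=-1$ and $x_l>x_l'$.
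\end{Definition}

Put $A_u=A_{i_1}\wedge\cdots\wedge A_{i_s}$. A rule defines a map
$$h_R:J(A)\to J(A_u),\qquad a_1\cdots a_p\mapsto\prod a_{x_1}\wedge\cdots\wedge a_{x_s}.$$
The product runs, in the order just described, over the tuples of positions of allowed type with $a_{x_l}\in A_{i_l}$. The formula is continuous on each $A_{j_1}\times\cdots\times A_{j_p}$. If one letter is the base point, the factors containing it disappear and the others keep their order. So $h_R$ is well defined and continuous. We also write $h_R$ for the induced map of homotopy classes. If only $x_1<\cdots<x_s$ is allowed and all signs are $+1$, we write $h_u$.

Now let $L$ be upright, and choose a smooth section $\sigma_l$ of $\xi_{i_l}$ for each $l$. Fix an allowed order type. Consider the tuples $(x_1,\dots,x_s)\in\prod M_{i_l}$ which lie on a vertical line and have this type with respect to height. Call $l$ \emph{repeated} if $x_l=x_{l'}$ for some $l'>l$. These tuples form a closed manifold immersed in $X$, whose normal bundle is the sum of the $\xi_{i_l}$ with $l$ not repeated. In it we impose the equations
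$$\sigma_l(x_l)=0\qquad\text{for all repeated }l.$$
By Sard's theorem we can and do choose the sections so that these equations are transverse. Let $Z_R(L)$ be the union of the solution sets over all allowed types. For small $\delta>0$ we embed it in $X\times\R$ by
\begin{equation}\label{height}
(x_1,\dots,x_s)\longmapsto\Big(f(x_s),\ \sum_{l=1}^s\epsilon_l\,\delta^{s-l}\,t(x_l)\Big).
\end{equation}
Its normal bundle maps to $(\xi_{i_1}\times\cdots\times\xi_{i_s})\oplus\varepsilon$, with $\varepsilon$ vertical. If the sections have no zeros, as we shall assume for framed links, only tuples of distinct points occur.

\begin{Theorem}\label{cross}
The submanifold $Z_R(L)$ represents $h_R[L]$. In particular its bordism class depends only on that of $L$.
\end{Theorem}

For the proof, and for use in \S3, we introduce \emph{diagrams} $D=(U,e,t,\ell)$ over $X$. Here $U$ is a Hausdorff space and $e:U\to X$ is a local homeomorphism. The label $\ell:U\to A$ is a compactly supported map. The height $t:U\to\R$ is bounded and continuous, and its values at distinct points of a fibre of $e$ differ by at least a fixed $c>0$.

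Multiplying the labels in each fibre from bottom to top gives the \emph{word map} $\phi_D:X\to J(A)$. It is continuous, because near any point of $X$ the support of $\ell$ lies in finitely many sheets whose order is constant. We also have the map
$$F_D:X\times\R\to\Sigma A,\qquad (e(y),\,t(y)+c\tau/3)\mapsto\ell(y)\wedge\tau,\quad |\tau|\le1,$$
which sends all other points to the base point. The loop $F_D(x,\cdot)$ runs successively through the loops belonging to the letters of $\phi_D(x)$. Thus $F_D$ and $\phi_D$ correspond under the James equivalence, in its form with labelled intervals [Ma]. We write $[D]$ for their common class.

\begin{proof}[Proof of Theorem \ref{cross}]
Let $U=\bigsqcup U_i$ be a thin open normal disc bundle of the immersion $f$, and $e$ the exponential map. Extend $t$ constantly over the discs. Let $\ell:U_i\to A_i$ be the Thom collapse of a smaller disc bundle. Since $L$ is compact and embedded, this is a diagram $D$, and $F_D$ is a Pontryagin-Thom map of $L$.

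Let $U_R$ be the set of tuples $(y_1,\dots,y_s)\in\prod U_{i_l}$ in one fibre of $e$ whose order type is allowed. The order type is locally constant, so $U_R$ is open and closed in the fibre product. Give it the labels $\ell(y_1)\wedge\cdots\wedge\ell(y_s)$ and the heights $\sum\epsilon_l\delta^{s-l}t(y_l)$. For small $\delta$, the difference of two heights in a fibre is dominated by the term of the last place where the tuples differ. So we obtain a diagram $D_R$ with $\phi_{D_R}=h_R\circ\phi_D$.

Fibrewise translation by $\sigma_l$ is a pointed self-map of $A_{i_l}$ homotopic to the identity. On the part of $U_R$ of a given order type, replace $\ell(y_l)$ by $\ell(y_l)+\sigma_l$ for the repeated $l$. This does not change $[D_R]$. The new label lies in the zero section exactly when all $y_l$ lie in $L$ and $\sigma_l(y_l)=0$ for the repeated $l$. The factors which are not repeated cut out the multiple point manifold transversally, and on it the other factors are the sections $\sigma_l$. So the new map $F_{D_R}$ is transverse to the zero section, and the preimage is $Z_R(L)$ with its normal structure.
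\end{proof}

One suspension is enough to forget the heights.

\begin{Lemma}\label{forget}
The class $E[D]$ does not depend on $t$. If $U$ is the disjoint union of two open sets, giving diagrams $D'$ and $D''$, then $E[D]=E[D']+E[D'']$.
\end{Lemma}

\begin{proof}
Over a point of $X$, the map $EF_D$ is supported in small squares in $\R^2$ with centres $(0,t(y))$. Let $t'$ be another height. Move the centres along $(t'(y)\sin\vartheta,\,t(y)\cos\vartheta)$, $0\le\vartheta\le\pi/2$. Sufficiently small squares stay disjoint, and the final map does not involve $t$. For the second assertion choose heights which put $D''$ above $D'$.
\end{proof}

\section{symmetry relations and their sharpness}

Let $S^{p_0}\sqcup\cdots\sqcup S^{p_r}\subset S^{n+1}$ be a smooth link with $2\le p_i\le n-2$. (Relations involving a component of smaller dimension would lie in zero groups.) In this section
$$k_i=n-p_i,\qquad q_i=k_i-1,\qquad A_i=S^{q_i},\qquad W=\Sigma A=\bigvee_{i=0}^rS^{k_i}.$$
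For a word $u=i_1\cdots i_s$ put $q(u)=\sum q_{i_l}$. From \S2 we have homomorphisms $h_u:\pi_p(W)\to\pi_p(S^{q(u)+1})$, $p\ge2$.

The meridians give an $(n-1)$-connected map from $W$ to the exterior $C$ of the link. The $i$-th boundary component of $C$ maps by a homotopy equivalence to $(S^{n+1}\setminus S^{p_i})\times S^{p_i}\simeq S^{k_i}\times S^{p_i}$. The second factor defines $\lambda_i\in\pi_{p_i}(C)=\pi_{p_i}(W)$. Collapsing $S^{k_i}\subset W$ sends $\lambda_i$ to the class $\bar\lambda_i$ of $S^{p_i}$ in the complement of the other components. This is the linking coefficient used in [Wa]. If $i$ does not occur in $u$, then $h_u(\lambda_i)=h_u(\bar\lambda_i)$.

The top cells of the boundary components give elements of $\pi_n(C,W)=H_n(C,W)$ with sum zero and with boundaries $\pm[\iota_i,\lambda_i]$. We absorb these orientation signs into the $\lambda_i$ and obtain Haefliger's relation
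\begin{equation}\label{haef}
\sum_i[\iota_i,\lambda_i]=0\quad\text{in }\pi_{n-1}(W).
\end{equation}
We shall also use his converse: any classes $\lambda_i\in\ker(\pi_{p_i}(W)\to\pi_{p_i}(S^{k_i}))$ which satisfy \eqref{haef} come from a link. See [Ha, Theorem 1.3], or [C,F,S, (1.1) and \S2.1].

\begin{Theorem}\label{sym}
For all indices $a,b$ and every word $u$, possibly empty,
\begin{equation}\label{cyc}
E^{n-p_a}h_{ub}(\lambda_a)=(-1)^{q_bq(au)}\,E^{n-p_b}h_{au}(\lambda_b)
\end{equation}
in $\pi_n(S^{q(aub)+2})$.
\end{Theorem}

We need three properties of the $h_u$. Let $\bar u$ be the reverse of $u=i_1\cdots i_s$, and let $\kappa(u)=\prod_{l<l'}(-1)^{q_{i_l}q_{i_{l'}}}$ be the degree of the reversal $A_u\to A_{\bar u}$. Recall that a self-map of degree $d$ of the target sphere multiplies a suspension by $d$.

\begin{Lemma}\label{rules}
(i) For $\lambda\in\pi_p(W)$, with Kronecker's $\delta$,
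$$Eh_{aub}[\iota_i,\lambda]=\delta_{ib}(-1)^{q_bq(au)}E^{k_b}h_{au}(\lambda)-\delta_{ia}E^{k_a}h_{ub}(\lambda).$$

(ii) If $u$ has length $s$, then $Eh_{\bar u}=(-1)^{s-1}\kappa(u)Eh_u$.

(iii) Let $v$ have distinct letters. Suppose that $\beta\in\pi_{q(v)+1}(W)$ vanishes when any one sphere with index in $v$ is collapsed, and let $d$ be the degree of $h_v(\beta)$. Then $Eh_v(\beta\circ\theta)=d\,E\theta$ for all $\theta\in\pi_p(S^{q(v)+1})$.
\end{Lemma}

\begin{proof}
(i) Work over $X=S^{q_i}\times S^{p-1}$. Represent $\iota_i$ by a one-sheeted diagram over a ball in the first factor, and $\lambda$ by a diagram over a ball in the second. Let $P$ and $Q$ be their pull-backs to $X$. The commutator $[[P],[Q]]$ is the pull-back of $[\iota_i,\lambda]$ by the degree one map $X\to S^{q_i}\wedge S^{p-1}$. So it has a diagram $K$ over a small disc which misses $P$ and $Q$. By \eqref{comm} the stacked diagrams $QP$ and $PQK$ have the same class.

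Apply $Eh_{aub}$ to both, and use Lemma \ref{forget} to split the increasing tuples into parts. The tuples inside $Q$ contribute equally on both sides. In $QP$ there are further tuples only if $i=b$. They end in $P$, and they contribute the pull-back of $E^{q_b+1}h_{au}(\lambda)$, multiplied by the degree of the switch of $A_b$ and $A_{au}$. In $PQK$ the tuples inside $K$ contribute the pull-back of $Eh_{aub}[\iota_i,\lambda]$. There are further tuples only if $i=a$. They start in $P$ and contribute the pull-back of $E^{q_a+1}h_{ub}(\lambda)$. This proves the formula after pull-back to $X$. That pull-back is injective on maps into a connected loop space, because the top cell of $X$ splits off after one suspension.

(ii) Let $D$ be a diagram over $\R^{p-1}$. Precompose $F_D$ with the half turn which reverses the vertical and one horizontal coordinate. Follow it by the self-map of $A\wedge S^1$ which reflects $S^1$ and every $S^{q_i}$. Both maps are homotopic to the identity. The result comes from $D$ by reflecting the base, negating the heights and reflecting every label. Its increasing tuples of type $\bar u$ are those of type $u$ in $D$, read backwards. The base contributes the sign $-1$, the labels $(-1)^s$, and the reversal $\kappa(u)$.

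(iii) Let $D=(U,e,t,\ell)$ over $\R^{q(v)}$ represent $\beta$, and let $D'=(U',e',t',\ell')$, with labels in $\R^{q(v)}\cup\infty$, represent $\theta$. The word map of $\beta\circ\theta$ arises by substituting $\phi_D$ into each letter of $\phi_{D'}$. It belongs to the diagram of pairs $(y',y)$ with $\ell'(y')=e(y)$, with labels $\ell(y)$ and heights $t'(y')+\delta t(y)$.

In an increasing tuple of such pairs, group together the entries with the same $y'$. This splits the tuples of type $v$ according to the factorizations $v=v_1\cdots v_k$ into nonempty words. Up to heights, the part belonging to $v_1\cdots v_k$ arises by substituting the product $D_{v_1}\times\cdots\times D_{v_k}$ into the diagram of increasing $k$-tuples of $D'$. For $k=1$ it represents $h_v(\beta)\circ\theta$. For $k>1$ the word $v_1$ omits a letter of $v$, so $h_{v_1}(\beta)=0$. With lexicographic heights, the word map of the product factors through $h_{v_1}\phi_D\wedge\cdots\wedge h_{v_k}\phi_D$, and hence is null-homotopic. Now apply Lemma \ref{forget}.
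\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Apply $Eh_{aub}$ to \eqref{haef} and use Lemma \ref{rules}(i).
\end{proof}

We compare this with [Wa]. There $\tau(M_j,M_i)$ is formed by intersecting the cylinder on $M_j$ with a bordism which separates $M_i$ from $M_j$ by a horizontal hypersurface. The intersection is then pushed into a neighbourhood of $M_j$ along a framing vector. For $\gamma=[\iota_{j_s},[\cdots[\iota_{j_1},\iota_1]\cdots]]$ with all $j_l\ge2$, the invariant $\mu^\tau_\gamma$ is the class of $\tau(\cdots\tau(\tau(M_1,M_{j_1}),M_{j_2})\cdots,M_{j_s})$. When it is evaluated on $\bar\lambda_1$, the index $0$ takes the place of $1$. Theorem 3.1 of [Wa] is the suspension of the following statement.

\begin{Corollary}\label{wang}
$E^{n-p_0}\mu^\tau_\gamma(\bar\lambda_0)=\pm E^{n-p_1}\mu^\tau_\gamma(\bar\lambda_1)$.
\end{Corollary}

\begin{proof}
For an upright link take as bordism the upward translation of $M_i$, and push along the vertical vector. Then $\tau(M_j,M_i)$ consists of the pairs formed by a point of $M_j$ and a point of $M_i$ vertically below it. It covers the natural immersion of this manifold, and its framing is the natural one up to a constant change of basis. Iterate this. Whenever an index is repeated, shift that component slightly along a horizontal framing vector. We get the tuples $(x_1,\dots,x_s,x)$ of distinct points with $x_l\in M_{j_l}$ vertically below $x\in M_1$. Sorting the $x_l$ by height and using Lemma \ref{forget} gives
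\begin{equation}\label{tau}
E\mu^\tau_\gamma=\pm\sum_{g\in\mathfrak S_s}\kappa_g\,Eh_{u_g1},\qquad u_g=j_{g(1)}\cdots j_{g(s)},
\end{equation}
where $\kappa_g$ is the degree of the corresponding permutation of smash factors. By Theorem \ref{sym} and Lemma \ref{rules}(ii),
$$E^{k_0}h_{u_g1}(\lambda_0)=\pm E^{k_1}h_{0u_g}(\lambda_1)=\pm E^{k_1}h_{\bar u_g0}(\lambda_1),$$
with signs independent of $g$. Reversing $g$ multiplies $\kappa_g$ by $\kappa(u_g)$, which is also independent of $g$. Now sum over $g$.
\end{proof}

The sum \eqref{tau} loses information. For example, if $j_1=\cdots=j_s=j$ and $s\ge2$, it is $\pm s!\,Eh_{j\cdots j1}$ for even $q_j$ and zero for odd $q_j$. Theorem \ref{sym} applies to each term separately.

We turn to the converse. Let $r\ge1$, put $N=q_0+\cdots+q_r+1$, and let $v_i$ be the word $(i+1)\cdots r\,0\cdots(i-1)$. By Theorem \ref{sym} the classes $\theta_i=h_{v_i}(\lambda_i)\in\pi_{p_i}(S^{N-q_i})$ satisfy
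\begin{equation}\label{system}
E^{k_i}\theta_i=(-1)^{q_{i-1}q(v_{i-1})}E^{k_{i-1}}\theta_{i-1},\qquad1\le i\le r.
\end{equation}

\begin{Theorem}\label{real}
Assume $n\le3N-2-\max q_i$. For every solution $(\theta_i)$ of \eqref{system} there is a link with $Eh_{v_i}(\lambda_i)=E\theta_i$ for all $i$. It can be chosen with $\bar\lambda_i=\pm\beta_i\circ\theta_i$, where $\beta_i$ is up to sign an iterated Whitehead product and $\beta_0=[\iota_1,[\iota_2,\cdots,\iota_r]\cdots]$.
\end{Theorem}

\begin{proof}
I. We use the Jacobi identity in the form
\begin{equation}\label{jac}
[[\beta',\beta''],\omega]=\pm[\beta',[\beta'',\omega]]\pm[\beta'',[\beta',\omega]].
\end{equation}
Applied repeatedly to $[\beta_0,\iota_0]$, it gives a relation $\sum_{i=0}^r z_i=0$ with $z_i=[\iota_i,\beta_i]\in\pi_N(W)$. Here $\beta_i$ is up to sign a Whitehead product containing each $\iota_j$, $j\ne i$, exactly once. Let $d_i$ be the degree of $h_{v_i}(\beta_i)$. Lemma \ref{rules}(i) shows inductively that $d_0=\pm1$. Applied to $\sum z_i=0$, it shows that the $d_i$ satisfy \eqref{system}. So all $d_i$ are $\pm1$, and with $\theta_i'=d_i\theta_i$ the classes $E^{k_i}\theta_i'$ are all equal. Since $n\le3N-2$, the EHP sequence [Wh, Chapter XII] gives
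\begin{equation}\label{ehp}
E^{q_i}\theta'_i=E^{q_0}\theta'_0+[\iota,\iota]\circ\alpha_i,\qquad\alpha_i\in\pi_{n-1}(S^{2N-1}),
\end{equation}
where $\iota$ is the identity of $S^N$.

II. Put $z_{i,1}=z_i$ and $z_{i,j}=[\beta_i,z_{i,j-1}]$. The formula of Barcus and Barratt [Ba,Ba, Corollary 7.4] has the form
\begin{equation}\label{bb}
[\iota_i,\beta_i\circ\theta'_i]=z_i\circ E^{q_i}\theta_i'+\sum_{j\ge2}z_{i,j}\circ\alpha_{i,j}
\end{equation}
for certain classes $\alpha_{i,j}$. We recall the reason, in order to check the leading sign. In a group, $y^{-1}xy=x[y,x]$. Hence $[x,y_1\cdots y_k]^{-1}$ is a product of the commutators $[y_{l_j},[\cdots[y_{l_1},x]\cdots]]$ with $j\ge1$ and $l_1<\cdots<l_j$, each of which contains $x$ once. Thus the negative of the left side of \eqref{bb} is a $q_i$-fold suspension into a wedge of spheres, followed by the map with components $-z_i,\pm z_{i,2},\dots$. A suspension into a wedge is the sum of its components, and the first component is $E^{q_i}\theta_i'$ by Lemma \ref{forget}.

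III. Call $\omega\in\pi_*(W)$ Brunnian if it vanishes when any one sphere of $W$ is collapsed. Call a class negligible if it is a sum $\sum[\iota_i,\omega_i]$ with Brunnian $\omega_i$. By \eqref{jac} and induction, $[\beta,\omega]$ is negligible if $\beta$ is a Whitehead product in the $\iota_j$ and $\omega$ is Brunnian. Suppose in addition that $\omega$ has dimension at least $N$ and that $\alpha$ has stem at most $N-2$. By Freudenthal's theorem $\alpha$ desuspends to $S^{N-1}$. Then $[\beta,\omega]\circ\alpha=[\beta,\omega\circ\alpha']$ for a suspension $\alpha'$, so this class is negligible too.

The $z_{i,j}$ are Brunnian. The stem of $\alpha_i$ is $n-2N$, and that of $\alpha_{i,j}$ is at most $n-2N+q_i\le N-2$. Hence the last sum in \eqref{bb} and the classes $z_i\circ[\iota,\iota]\circ\alpha_i=[z_i,z_i]\circ\alpha_i$ are negligible. Since $E^{q_0}\theta_0'$ is a suspension, \eqref{ehp} and \eqref{bb} give, modulo negligible classes,
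$$\sum_i[\iota_i,\beta_i\circ\theta_i']\equiv\Big(\sum_iz_i\Big)\circ E^{q_0}\theta_0'=0.$$
So there are Brunnian $\omega_i$ such that the classes $\lambda_i=\beta_i\circ\theta'_i-\omega_i$ satisfy \eqref{haef}. Each $\lambda_i$ projects to zero in $S^{k_i}$, so by Haefliger's theorem they come from a link. It has $\bar\lambda_i=\beta_i\circ\theta_i'$, and Lemma \ref{rules}(iii) gives $Eh_{v_i}(\lambda_i)=d_iE\theta_i'=E\theta_i$.
\end{proof}

\begin{Theorem}\label{sharp}
Let $aub$ have distinct letters, and put $N=q(aub)+1$ and $q=\min(q_a,q_b)$. Consider \eqref{cyc} with one suspension fewer on each side.

(i) If $n<2N$, it holds for all links.

(ii) If $n=2N$, it fails for some link if and only if $N\ne3,7$ and $S^N$ has $q$ linearly independent vector fields. In that case there is a link for which exactly one side is zero.

\noindent The same is true of the relation in Corollary \ref{wang} when the $j_l$ are distinct, with $aub=0j_s\cdots j_11$.
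\end{Theorem}

\begin{proof}
The difference $\Delta\in\pi_{n-1}(S^N)$ of the two sides is a $q$-fold suspension, and $E\Delta=0$. Freudenthal's theorem gives (i). For $n=2N$ the kernel of $E$ is generated by $[\iota,\iota]$. If $N$ is even, the Hopf invariant shows that no nonzero multiple of $[\iota,\iota]$ is a suspension; also $S^N$ has no nowhere zero vector field. Let $N\ge3$ be odd. Then $[\iota,\iota]$ is zero for $N=3,7$ and has order $2$ otherwise [Ad]. By a theorem of James [Ja 2], which applies since $N>2q$, it is a $q$-fold suspension if and only if $S^N$ has $q$ independent vector fields. So the condition in (ii) is necessary.

Conversely let $[\iota,\iota]=E^q\theta\ne0$. Components whose indices do not occur in $aub$ can be added afterwards as split trivial ones, so assume there are none. Order the indices as in $aub$. Take $\theta_i=\theta$ for one index $i\in\{a,b\}$ with $q_i=q$, and zero for all other indices. This solves \eqref{system}, as $E^{q+1}\theta=0$. Theorem \ref{real} applies because $\max q_i\le N-2$. For the resulting link one side is $E^q\theta$ and the other is zero.

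For Corollary \ref{wang} we may assume $q=q_0$ by symmetry. The link just constructed has $\bar\lambda_0=\pm\gamma\circ\theta$ and $\bar\lambda_1=0$. By Lemma \ref{rules}(i), $h_{u_g1}(\gamma)$ has degree $\pm1$ for $u_g=j_s\cdots j_1$ and degree zero otherwise. So \eqref{tau} and Lemma \ref{rules}(iii) give $E\mu_\gamma^\tau(\bar\lambda_0)=\pm E\theta$.
\end{proof}

\begin{Example}
The condition in (ii) holds whenever $q=1$ and $N\ne3,7$ is odd. By the Radon-Hurwitz construction it holds for any given $q$ and suitable large $N$. So the number of suspensions is optimal for words of every length, and in arbitrarily high codimension. The smallest case has $q_0=1$, $q_1=3$ and $N=5$. It is a link $S^8\sqcup S^6\subset S^{11}$ with
$$\bar\lambda_1=0\in\pi_6(S^2),\qquad E\bar\lambda_0=[\iota,\iota]\ne0\in\pi_9(S^5).$$
\end{Example}

We do not claim that the relations are complete outside the range of Theorem \ref{real}, or for words with repeated letters.

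\section{the collecting process}

We return to arbitrary $X$ and $\xi_1,\dots,\xi_r$. Recall that $\Gamma$ is totally ordered, that products of smaller weight come first, and that the products of weight one are the $\iota_i$. For $\alpha,\beta\in\Gamma$ the product $[\alpha,\beta]$ is basic if and only if $\alpha<\beta$ and, in case $\beta=[\beta',\beta'']$, also $\beta'\le\alpha$. We impose no further condition on the order.

Let $P$ be a finite totally ordered set whose elements have colours in $\{1,\dots,r\}$. It stands for the points of a link on a vertical line, or for the positions in a word. A \emph{tree of shape} $\gamma\in\Gamma$ is obtained by replacing each entry $\iota_i$ of $\gamma$ by an element of $P$ of colour $i$. Repetitions are allowed. Trees of weight one are called leaves, and $S$ is called the left factor of $[S,T]$. Every tree can be written uniquely as
$$(x;T_1,\dots,T_k):=[T_k,[\cdots[T_1,x]\cdots]],\qquad x\in P,\ k\ge0.$$

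We define two total orders on trees. The first, $\tl$, will say when a commutator is collected. Trees of different shapes are compared by their shapes, and leaves of the same colour are compared in $P$. For other trees of equal shape,
$$[S,T]\tl[S',T']\iff T\tl T',\ \text{ or }\ T=T'\text{ and }S'\tl S.$$
The second, $\prec$, will say where a commutator stands before it is collected. It is lexicographic: $(x;T_1,\dots,T_k)\prec(x';T'_1,\dots,T'_{k'})$ if $x<x'$, or if the first sequence is a proper initial segment of the second, or if $x=x'$ and $T_j'\tl T_j$ at the first place $j$ where they differ. Unwinding the definition of $\tl$ shows that the two orders agree on trees of equal shape.

\begin{Definition}\label{adm}
Leaves are admissible. A tree $[S,T]$ is admissible if $S$ and $T$ are admissible, $T\prec S$, and the left factor $S'$ of $T$, if there is one, satisfies $S'\tl S$.

The rule $R(\gamma)$ has as its word the indices of the entries of $\gamma$. It allows the order types of the admissible trees of shape $\gamma$. Its signs are $\epsilon_l=(-1)^{n_l}$, where $n_l$ is the number of brackets of $\gamma$ whose left factor contains the $l$-th entry.
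\end{Definition}

This makes sense because both orders, and hence admissibility, depend only on the order type of the entries. By induction on the weight, the order which $R(\gamma)$ puts on tuples is $\tl$. We write $h_\gamma$ and $Z_\gamma(L)$ for $h_{R(\gamma)}$ and $Z_{R(\gamma)}(L)$.

The next lemma is Hall's collecting process with the position of every factor recorded. A tree is read as a commutator in the free group on $P$ by means of \eqref{comm}.

\begin{Lemma}\label{collect}
Let $I$ be a finite initial segment of the admissible trees with respect to $\tl$. Let $K(I)$ be the set of admissible trees outside $I$ which are leaves or have their left factor in $I$. Then $K(I)$ is finite, and
$$\prod_{x\in P}x=\prod_{T\in I}^{\tl}T\ \cdot\prod_{T\in K(I)}^{\prec}T,$$
where each product is taken in the indicated order.
\end{Lemma}

\begin{proof}
For $I=\emptyset$ we have $K(I)=P$. Assume the statement for $I$. Let $S$ be the $\tl$-least admissible tree outside $I$, and put $I'=I\cup\{S\}$. A left factor has smaller weight, so $S\in K(I)$. Move $S$ to the front of the last product by means of $TS=ST[S,T]$. This inserts $[S,T]$ directly after each $T\in K(I)$ with $T\prec S$.

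We claim that the inserted trees are exactly the admissible trees with left factor $S$. Let $T\in K(I)$ and $T\prec S$. As $S\tl T$, and the two orders agree on equal shapes, the shape of $S$ is strictly smaller than that of $T$. The left factor $S'$ of $T$, if any, lies in $I$, so $S'\tl S$. Hence $[S,T]$ has basic shape and is admissible. Conversely let $[S,T]$ be admissible. Then $T$ has larger shape than $S$, so $T\notin I$. Its left factor, if any, precedes $S$ under $\tl$ and so lies in $I$. Thus $T\in K(I)$ and $T\prec S$. This proves the claim, and shows that the factors now following $S$ are the elements of $K(I')$.

It remains to see that no element $V$ of $K(I')$ satisfies $T\prec V\prec[S,T]$. Write $T=(x;T_1,\dots,T_k)$, so that $[S,T]=(x;T_1,\dots,T_k,S)$. A tree strictly between the two has the form $V=(x;T_1,\dots,T_k,S'',\dots)$ with $S\tl S''$. In an admissible tree the terms after the semicolon increase under $\tl$. So the last of them, which is the left factor of $V$, comes after $S$ and does not lie in $I'$. Therefore $V\notin K(I')$.
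\end{proof}

\begin{Theorem}\label{main}
Let $X$ be any smooth manifold without boundary, let $\xi_1,\dots,\xi_r$ be vector bundles of positive rank over closed manifolds, and let $\Gamma$ be any system of basic Whitehead products. For every upright link $L\subset X\times\R$ and every $\gamma\in\Gamma$,
$$H_\gamma[L]=h_\gamma[L]=[Z_\gamma(L)].$$
In particular two links are bordant if and only if, after they are made upright, their crossing manifolds $Z_\gamma$ are bordant for all $\gamma$.
\end{Theorem}

\begin{proof}
Write $|\gamma|$ for the weight. Let $c_\gamma:J(A_\gamma)\to G(A)$ be the multiplicative extension of the iterated commutator $A_\gamma\to G(A)$. It induces $\gamma_*$. Put $A'=\bigvee_{|\gamma|>m}A_\gamma$, and define $c':J(A')\to G(A)$ in the same way.

Given a word $z=a_1\cdots a_p\in J(A)$, let $P$ be its set of positions, coloured by the wedge summands containing the letters. Let $I$ be the set of all admissible trees of weight at most $m$. This is a finite initial segment. A tree $T$ of shape $\gamma$ determines a point $a_T\in A_\gamma$, the smash product of its letters. Set
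$$\rho(z)=\prod_{T\in K(I)}^{\prec}a_T\in J(A').$$
Membership in $K(I)$ and the order $\prec$ depend only on the shapes and on the order type of the entries concerned. So $\rho$ is well defined and continuous, for the same reason as the maps $h_R$ of \S2. Lemma \ref{collect} gives the identity
$$z=\prod_{|\gamma|\le m}c_\gamma(h_\gamma(z))\ \cdot\ c'(\rho(z))$$
of maps $J(A)\to G(A)$. Each $A_i$ is connected, so $A'$ and $J(A')$ are $m$-connected, and $[X,J(A')]_c$ is trivial. Therefore
\begin{equation}\label{fact}
x=\prod_{|\gamma|\le m}\gamma_*h_\gamma(x)\qquad\text{for all }x\in[X,J(A)]_c .
\end{equation}
For $|\gamma|>m$ the group $[X,J(A_\gamma)]_c$ is trivial. The uniqueness of \eqref{split} now gives $H_\gamma=h_\gamma$, and Theorem \ref{cross} gives the second equality.

Conventions for commutators vary, so we add why uniqueness holds for ours. By the Hilton-Milnor theorem, $G(A)$ has the homotopy type of the weak product of the $J(A_\gamma)$. Its homotopy groups are finitely generated abelian, since $\Sigma A$ is a simply connected finite complex. Formula \eqref{fact} for the Euclidean spaces shows that the ordered product of our maps $c_\gamma$ is onto on all homotopy groups. A surjection between isomorphic finitely generated abelian groups is bijective. So this product is a weak equivalence, and it induces a bijection on $[X,-]_c$.
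\end{proof}

\begin{Corollary}\label{framed}
Suppose that every $\xi_i$ has a section without zeros, as is the case for framed links. Then $H_\gamma[L]$ is represented by the tuples of distinct points on a vertical line which satisfy (A) and (B) of \S1, embedded by \eqref{height} with the signs of Definition \ref{adm}.
\end{Corollary}

\begin{proof}
With such sections no repeated points occur. Two trees without a common entry are compared under $\prec$ by their last entries. So the conditions $T\prec S$ of Definition \ref{adm}, taken over all brackets, amount to (A). The condition $S'\tl S$ is automatic if the shapes differ, since $\gamma$ is basic. If the shapes agree it is (B).
\end{proof}

\begin{Example}
Let $\iota_1<\iota_2<\iota_3$ and $[\iota_1,\iota_2]<[\iota_1,\iota_3]$, and write $t_l=t(x_l)$. Some of the crossing manifolds are the following.
$$\begin{array}{lll}
\gamma&\text{conditions}&\text{height}\\[3pt]
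{[\iota_1,\iota_2]}&t_2<t_1&t_2-\delta t_1\\
{[\iota_1,[\iota_1,\iota_2]]}&t_3<t_2<t_1&t_3-\delta t_2-\delta^2t_1\\
{[\iota_2,[\iota_1,\iota_2]]}&t_3<t_1,\ t_3<t_2&t_3-\delta t_2-\delta^2t_1\\
{[[\iota_1,\iota_2],[\iota_1,\iota_3]]}\ &t_4<t_2<t_1,\ t_4<t_3\ &t_4-\delta t_3-\delta^2t_2+\delta^3t_1
\end{array}$$
In the last line $x_1=x_3$ is allowed, and for general bundles these tuples cannot be omitted. Take $X=\mathbb CP^2\times S^1\times S^1$. Let $\xi_1$ be the normal bundle of $\mathbb CP^1\subset\mathbb CP^2$, and let $\xi_2,\xi_3$ be lines over a point. Place
$$M_1=\mathbb CP^1\times S^1\times S^1,\quad M_2=\mathbb CP^2\times\{pt\}\times S^1,\quad M_3=\mathbb CP^2\times S^1\times\{pt\}$$
at the heights $3$, $2$ and $1$. No vertical line meets this link four times. The triple crossings form a copy of $\mathbb CP^1$, on which $\xi_1$ has a section with one transverse zero. So $Z_\gamma(L)$ is a point, and $H_\gamma[L]$ generates $[X,J(A_\gamma)]\cong H^6(X;\mathbb Z)\cong\mathbb Z$.
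\end{Example}

\end{document}
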